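# A short proof of Masuoka's cocycle deformation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masuoka proved that linking pairwise symmetric pre-Nichols algebras gives a cocycle deformation of their bosonized tensor product. Quantized enveloping algebras are the main examples. We give a direct proof in the same generality. The cocycle comes from two families of operators on the undeformed Hopf algebra, which commute by one computation in degree two. The proof uses no Diamond Lemma, no Hopf–Galois theory and no induction over the defining relations. It also gives a closed formula for the cocycle.

## 1. The theorem

### Conventions

Let $k$ be any field and $H$ a Hopf algebra with bijective antipode. We write $\Delta x=x_1\otimes x_2$, and $\bar f$ for the convolution inverse of $f$. A left Yetter–Drinfeld module $V$ over $H$ has action $h\cdot v$, coaction $v\mapsto v_{-1}\otimes v_0$ and braiding $c(v\otimes w)=v_{-1}\cdot w\otimes v_0$. Nothing is assumed finite-dimensional.

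The tensor algebra $TV$ is a braided Hopf algebra in which $V$ is primitive. A *pre-Nichols algebra* of $V$ is a quotient $R$ of $TV$ by a homogeneous braided Hopf ideal lying in degrees $\ge2$. Its bosonization $K=R\#H$ is a graded Hopf algebra [R]. It has $K(0)=H$, $K(1)\cong V\otimes H$ and $K(n)=V^nH$, and

$$hv=(h_1\cdot v)h_2,\qquad \Delta v=v\otimes1+v_{-1}\otimes v_0 .\tag{1}$$

A *2-cocycle* on $K$ is a convolution-invertible map $\sigma:K\otimes K\to k$ such that

$$\sigma(x_1,y_1)\sigma(x_2y_2,z)=\sigma(y_1,z_1)\sigma(x,y_2z_2),\qquad \sigma(1,x)=\sigma(x,1)=\varepsilon(x).$$

It defines two associative products on $K$:

$$x\bullet y=\sigma(x_1,y_1)x_2y_2,\qquad x\star y=\sigma(x_1,y_1)\,x_2y_2\,\bar\sigma(x_3,y_3).\tag{2}$$

Put ${}_\sigma K=(K,\bullet)$ and $K^\sigma=(K,\star)$. With the coalgebra structure of $K$, the algebra $K^\sigma$ is a Hopf algebra [D, Theorem 1.6]. By (2), $\Delta$ makes ${}_\sigma K$ a $(K^\sigma,K)$-bicomodule algebra.

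A *section* of a comodule algebra is a unital, colinear, convolution-invertible linear bijection from the coacting Hopf algebra onto it. A bicomodule algebra with a section on each side is a *bicleft object*. We will use the following standard fact.

**(Inv)** *A linear map $f$ from a graded coalgebra to an algebra is convolution invertible if its restriction to degree $0$ is.*

Indeed, extend the inverse in degree $0$ by zero to a map $g$. Then $1-f*g$ and $1-g*f$ vanish in degree $0$. So $f*g$ and $g*f$ are inverted by geometric series that are finite in each degree.

### Linking data

Let $V=\bigoplus_{\alpha\in\Lambda}V_\alpha$ be a direct sum of Yetter–Drinfeld modules, with $\Lambda$ totally ordered. Assume that

$$c^2=\mathrm{id}\ \text{ on }V_\alpha\otimes V_\beta\qquad(\alpha\ne\beta).\tag{3}$$

Let $R_\alpha=T(V_\alpha)/I_\alpha$ be pre-Nichols algebras. Write $[v,w]=(\mathrm{id}-c)(v\otimes w)$, and let $\lambda:\bigoplus_{\alpha>\beta}[V_\alpha,V_\beta]\to k$ be $H$-linear.

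Define three quotient algebras of $F=TV\#H$. In each, impose all the relations $I_\alpha=0$ and, for $v\in V_\alpha$, $w\in V_\beta$ with $\alpha>\beta$, the relation

$$\begin{aligned}
K:&\quad [v,w]=0,\\
A:&\quad [v,w]=-\lambda[v,w],\\
L:&\quad [v,w]=-\lambda[v,w]+v_{-1}w_{-1}\lambda[v_0,w_0].
\end{aligned}\tag{4}$$

These are the algebras $\mathcal H$, $\mathcal A$, $\mathcal H^\lambda$ of [M].

An *ordered word* is a product $v^1\cdots v^nh$ with $h\in H$, $v^i\in V_{\alpha_i}$ and $\alpha_1\le\dots\le\alpha_n$. **Ordered words span $K$, $A$ and $L$.** To see this, move elements of $H$ to the right by (1), and apply (4), inducting on the length and then on the number of inversions.

We recall the structure of the undeformed algebra. We have $K=R\#H$, where $R$ is $TV$ modulo the $I_\alpha$ and the commutators in (4). These commutators are primitive, because the $(1,1)$-component of the braided coproduct of $[v,w]$ is $(\mathrm{id}+c)(\mathrm{id}-c)(v\otimes w)=0$. So $R$ is a pre-Nichols algebra.

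Ordered multiplication $\bigotimes_\alpha R_\alpha\to R$ is onto, by the spanning argument above. (For infinite $\Lambda$, the tensor product is the direct limit of the finite ones.) It also has a left inverse, because the relations of $R$ hold in the braided tensor product algebra $\bigotimes_\alpha R_\alpha$. Thus $K=\bigotimes_\alpha R_\alpha\otimes H$.

Ordered multiplication therefore defines linear maps

$$\phi:K\to A,\qquad \eta:K\to L.$$

They send each ordered word to the same word, so they are surjective.

**Theorem 1** (Masuoka [M, Theorem 3.10, with Lemma 3.8 and Proposition 3.9]).

1. *The coproduct of $F$ makes $L$ a Hopf algebra and $A$ an $(L,K)$-bicomodule algebra.*
2. *The maps $\phi$ and $\eta$ are bijective, and $A$ is bicleft, with right section $\phi$ and left section $\phi\circ\eta^{-1}$.*
3. *The formula $\sigma(x,y)=\phi(x_1)\phi(y_1)\bar\phi(x_2y_2)$ defines a 2-cocycle on $K$, and $\eta:K^\sigma\to L$ is an isomorphism of Hopf algebras.*

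## 2. Previous work and what is new

### Previous work

Special cases of Theorem 1 over abelian groups are due to Didt [Di] and Kassel–Schneider [KS]. Quantum doubles were recognized as cocycle deformations by Doi–Takeuchi [DT].

The only proof of the full theorem that I know is Masuoka's. Its main difficulty is the injectivity of $\phi$, and it has four stages:

1. Exhaust each $I_\alpha$ by a chain of ideals, adjoining primitive elements at each step.
2. Treat the case $I_\alpha=0$ by Bergman's Diamond Lemma, resolving the overlaps with braid diagrams.
3. Climb the chain, using the Galois object of each step to show that the next relations braided-commute with the other factors. Then pass to the limit.
4. Identify $L$ through the theory of biGalois objects.

This stepwise method was developed into a general strategy in [AAGMV]. It remains in use; see for example [AG].

There are also direct constructions under other hypotheses. Let $b:V\otimes V\to k$ be $H$-linear, that is, $b(h_1\cdot v,h_2\cdot w)=\varepsilon(h)b(v,w)$. Extend it to a bilinear form $B$ on $R\#H$ that vanishes outside bidegree $(1,1)$, by

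$$B(vh,wg)=b(v,h\cdot w)\,\varepsilon(g)\qquad(v,w\in V,\ h,g\in H).$$

Building on [GrM], García and Mastnak [GaM, §2] showed that $\exp(B)$ is a cocycle, for Nichols algebras in characteristic zero, if two identities hold on $V^{\otimes4}$. The first is

$$b(v,y_{-1}\cdot z)\,b(y_0,w)=b(v,z_0)\,b(y,z_{-1}\cdot w)\qquad(v,y,z,w\in V).\tag{Q}$$

The second already fails for $U_q(\mathfrak{sl}_2)$ (see §5), so their result does not give Theorem 1.

### What is new

We show that (Q) alone produces a cocycle, over any field and for any pre-Nichols algebra.

**Theorem 2.** *Let $R$ be a pre-Nichols algebra of any Yetter–Drinfeld module $V$, let $K=R\#H$, and let $b:V\otimes V\to k$ be $H$-linear. Then* (Q) *holds if and only if there is a 2-cocycle $\sigma$ on $K$ with*

$$\sigma(h,x)=\sigma(x,h)=\varepsilon(h)\varepsilon(x),\qquad \sigma(v,x)=B(v,x),\qquad\sigma(x,v)=B(x,v)\tag{5}$$

*for all $h\in H$, $v\in V$, $x\in K$. This cocycle is unique.*

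We then show that linking data always satisfy (Q), and read off Theorem 1. The simplification comes from building the new product on $K$ itself, where the relations $I_\alpha$ already hold. The product does not change on any single $R_\alpha$, so these relations never need to be examined. The only outside results used are the standard constructions recalled in §1.

### Sources of the ideas

Operators of the form "multiplication plus contraction" go back to Chevalley's construction of Clifford algebras [C]. Braided, quantum and categorical versions appear in [DO], [KY] and [E]. Obtaining an associative product from commuting left and right operators is the classical way to construct Hecke algebras [Hu, §§7.1–7.3]. Compare also the left and right fields on twisted Fock spaces in [CL]. The form $B$, the identity (Q) and the evaluation in degree two that ends Step 1 below all occur in [GaM].

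## 3. Proof of Theorem 2

For $h\in H$ and $v,w\in V$, define operators on $K$ by

$$\begin{aligned}
\ell_h(x)&=hx,&\qquad \ell_v(x)&=vx+B(v,x_1)x_2,\\
r_h(x)&=xh,& r_w(x)&=xw+B(x_1,w)x_2 .
\end{aligned}$$

### Step 1. Every $\ell$ commutes with every $r$ if and only if (Q) holds

The definition of $B$, relation (1) and the $H$-linearity of $b$ give

$$B(hx,y)=\varepsilon(h)B(x,y)=B(x,yh),\qquad B(xh,y)=B(x,hy)\qquad(x,y\in K).\tag{6}$$

Hence $\ell_v(xh)=\ell_v(x)h$ and $r_w(hx)=h\,r_w(x)$. Only the pairs $\ell_v,r_w$ remain. Expanding by (1) and (6), we get

$$\begin{aligned}
\ell_vr_w(x)&=vxw+B(x_1,w)vx_2+B(v,x_1)x_2w+B(v,x_1w)x_2+B(x_1,w)B(v,x_2)x_3,\\
r_w\ell_v(x)&=vxw+B(x_1,w)vx_2+B(v,x_1)x_2w+B(vx_1,w)x_2+B(v,x_1)B(x_2,w)x_3 .
\end{aligned}$$

The fourth terms agree, since $B(v,xw)=B(vx,w)$. For $x\in H$ this is (6), and for $x$ of positive degree both sides vanish. So the difference is $\kappa_{v,w}(x_1)x_2$, where

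$$\kappa_{v,w}(x)=B(x_1,w)B(v,x_2)-B(v,x_1)B(x_2,w).$$

Applying $\varepsilon$, we see that the two operators commute if and only if $\kappa_{v,w}=0$.

The functional $\kappa_{v,w}$ vanishes outside $K(2)=V^2H$, and (6) gives $\kappa_{v,w}(xh)=\kappa_{v,h\cdot w}(x)$. It therefore suffices to test these functionals on products $yz$ with $y,z\in V$. The $(1,1)$-component of $\Delta(yz)$ is $yz_{-1}\otimes z_0+y_{-1}z\otimes y_0$. Hence

$$\kappa_{v,w}(yz)=b(y,z_{-1}\cdot w)b(v,z_0)+b(z,w)b(v,y)-b(v,y)b(z,w)-b(v,y_{-1}\cdot z)b(y_0,w).$$

The middle terms cancel, and the vanishing of the rest is (Q).

### Step 2. The product

Assume (Q). Let $E$ and $E'$ be the subalgebras of $\operatorname{End}(K)$ generated by the $\ell$'s and by the $r$'s, respectively. They commute. Both $\ell_{v^1}\cdots\ell_{v^n}\ell_h(1)$ and $r_hr_{v^n}\cdots r_{v^1}(1)$ equal $v^1\cdots v^nh$ plus terms of lower degree. So $E1=K=E'1$.

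If $T\in E$ and $T1=0$, then $TK=TE'1=E'T1=0$. Thus $T\mapsto T1$ is a bijection $E\to K$. Let $T_x$ be the preimage of $x$, and transport the product of $E$ to $K$:

$$x\bullet y=T_x(y).$$

This product is associative with unit $1$, and $(K,\bullet)$ is generated by $H$ and $V$. For $a$ in $H$ or in $V$ we have $\ell_a1=a=r_a1$. Therefore

$$a\bullet x=\ell_a(x),\qquad x\bullet a=T_xr_a1=r_aT_x1=r_a(x).\tag{7}$$

### Step 3. The cocycle

We claim that $\Delta:(K,\bullet)\to(K,\bullet)\otimes K$ is an algebra map, that is,

$$\Delta(x\bullet y)=(x_1\bullet y_1)\otimes x_2y_2.\tag{8}$$

The elements $x$ satisfying (8) for all $y$ form a subalgebra of $(K,\bullet)$. It contains $H$, since $h\bullet y=hy$. It contains each $v\in V$, since

$$\Delta(v\bullet y)=vy_1\otimes y_2+B(v,y_1)y_2\otimes y_3+v_{-1}y_1\otimes v_0y_2=(v\bullet y_1)\otimes y_2+(v_{-1}\bullet y_1)\otimes v_0y_2 .$$

This proves the claim.

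Set $\sigma(x,y)=\varepsilon(x\bullet y)$. Applying $\varepsilon\otimes\mathrm{id}$ to (8) gives $x\bullet y=\sigma(x_1,y_1)x_2y_2$. Applying $\varepsilon$ to $(x\bullet y)\bullet z=x\bullet(y\bullet z)$ then gives the cocycle identity. Applying $\varepsilon$ to (7) gives (5). In particular $\sigma$ is normalized, and it is invertible by (Inv).

Conversely, suppose a cocycle satisfies (5). By (1) and (2), the product of ${}_\sigma K$ has $a\bullet x=\ell_a(x)$ and $x\bullet a=r_a(x)$. Associativity and Step 1 give (Q). Moreover $(T1)\bullet y=Ty$ for all $T\in E$. This determines the product, and hence $\sigma(x,y)=\varepsilon(x\bullet y)$. ∎

## 4. Proof of Theorem 1

For $v\in V_\alpha$ and $w\in V_\beta$, put

$$b(v,w)=\begin{cases}-\lambda[v,w]&\text{if }\alpha>\beta,\\ 0&\text{if }\alpha\le\beta.\end{cases}$$

This form is $H$-linear, because $c$ and $\lambda$ are.

### Step 4. The form $b$ satisfies (Q)

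On $V^{\otimes4}$, put

$$s=\mathrm{id}\otimes c\otimes\mathrm{id},\qquad \tau=c\otimes c,\qquad P=(b\otimes b)s.$$

For $t=v\otimes y\otimes z\otimes w$, the left side of (Q) is $Pt$. The right side is $P\tau t$, because $b$ is $H$-linear and

$$s\tau t=v_{-2}\cdot y\otimes v_{-1}z_{-1}\cdot w\otimes v_0\otimes z_0 .$$

So we must show that $P\tau=P$. The map $s\tau s$ is the braiding $u\otimes u'\mapsto u_{-1}\cdot u'\otimes u_0$ of $V\otimes V$ with itself. Hence $H$-linearity also gives

$$P\tau s=b\otimes b.$$

Let $t\in V_\alpha\otimes V_\beta\otimes V_\gamma\otimes V_\delta$.

- Suppose $\beta\ne\gamma$. Then $s^2t=t$ by (3), so $P\tau t=P\tau s(st)=(b\otimes b)st=Pt$.
- Suppose $\beta=\gamma$. Both sides of (Q) vanish unless $\alpha>\beta=\gamma>\delta$. In that situation $\tau^2t=t$ by (3), and $\tau t\in V_\beta\otimes V_\alpha\otimes V_\delta\otimes V_\gamma$ falls under the first case. Hence $P(\tau t)=P\tau(\tau t)=Pt$.

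### Step 5. Identification of $A$ and $L$

Let $\sigma$ be the cocycle given by Theorem 2. It equals the counit on the subcoalgebras $H\otimes K$ and $K\otimes H$, hence so does $\bar\sigma$. Evaluating $\sigma*\bar\sigma=\varepsilon\otimes\varepsilon$ at $v\otimes x$ then gives $\bar\sigma(v,x)=-B(v,x)$. So neither product in (2) changes multiplication by $H$ on either side, and for $v\in V$,

$$v\bullet x=vx+B(v,x_1)x_2,\qquad v\star x=vx+B(v,x_1)x_2-v_{-1}x_1B(v_0,x_2).\tag{9}$$

In particular the relation $hv=(h_1\cdot v)h_2$ holds for both products. We obtain algebra maps

$$\psi:F\to{}_\sigma K,\qquad\theta:F\to K^\sigma$$

that are the identity on $H$ and on $V$.

*Ordered words are unchanged.* The subalgebra $K_{\ge\alpha}$ of $K$ generated by $H$ and the $V_\beta$ with $\beta\ge\alpha$ is a subcoalgebra, and $B(V_\alpha,K_{\ge\alpha})=0$. By (9),

$$v\bullet x=vx=v\star x\qquad(v\in V_\alpha,\ x\in K_{\ge\alpha}).\tag{10}$$

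Thus $\psi$ and $\theta$ send every ordered word to its undeformed value in $K$.

*The defining relations hold.* Every word in a single $V_\alpha$ is ordered, so $\psi$ and $\theta$ kill $I_\alpha$. For $v,w\in V$, formula (9) reads

$$v\bullet w=vw+b(v,w),\qquad v\star w=vw+b(v,w)-v_{-1}w_{-1}b(v_0,w_0).$$

Let $v\in V_\alpha$ and $w\in V_\beta$ with $\alpha>\beta$. Then $(v_{-1}\cdot w)v_0$ is a sum of ordered words, and it equals $vw$ in $K$. Therefore

$$\psi[v,w]=-\lambda[v,w],\qquad \theta[v,w]=-\lambda[v,w]+v_{-1}w_{-1}\lambda[v_0,w_0].$$

These are the relations (4). So $\psi$ and $\theta$ descend to algebra maps $A\to{}_\sigma K$ and $L\to K^\sigma$.

*Conclusion.* We have $\psi\phi=\mathrm{id}$ and $\theta\eta=\mathrm{id}$ on ordered words, hence on $K$. Since $\phi$ and $\eta$ are surjective, they are the inverses of $\psi$ and $\theta$. Thus

$$\phi:{}_\sigma K\to A,\qquad\eta:K^\sigma\to L$$

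are algebra isomorphisms.

Transport along them the Hopf algebra structure of $K^\sigma$ and the bicomodule algebra structure of ${}_\sigma K$. The resulting coproduct and coactions are algebra maps, given on the generators $H$ and $V$ by the same formulas as the coproduct of $F$. So they are induced by that coproduct. This proves part 1, and shows that $\eta$ is a Hopf algebra isomorphism.

Under these identifications, $\phi$ and $\phi\circ\eta^{-1}$ are both the identity map from the coalgebra $K$ to the algebra ${}_\sigma K$. This map is unital and colinear on both sides. On $H$ its convolution inverse is the antipode of $H$, so it is invertible by (Inv). This proves part 2.

Finally,

$$\phi(x_1)\phi(y_1)\bar\phi(x_2y_2)=\sigma(x_1,y_1)\,\phi(x_2y_2)\bar\phi(x_3y_3)=\sigma(x,y),$$

which completes part 3. ∎

## 5. Complements

These are not needed for the proof above.

**Proposition 3** (closed formula). *For $v\in V$, put $f_v=B(v,-)\in K^*$. On ordered words, the cocycle of Theorem 1 is*

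$$\sigma(v^1\cdots v^nh,\;x)=(f_{v^n}*\cdots*f_{v^1})(hx)\qquad(x\in K).$$

*Proof.* We have $\sigma(uh,x)=\varepsilon(u\bullet h\bullet x)=\sigma(u,hx)$, so we may take $h=1$. The case $n=0$ is the normalization of $\sigma$. For $n>0$, put $v=v^1\in V_\alpha$ and $u=v^2\cdots v^n$. By (10),

$$\sigma(vu,x)=\varepsilon(v\bullet u\bullet x)=\sigma(u_1,x_1)B(v,u_2x_2).$$

By (1), $\Delta u-u\otimes1$ lies in $K\otimes\sum_{\beta\ge\alpha}V_\beta K$. The functional $f_v$ vanishes on each of these spaces $V_\beta K$. Hence $\sigma(vu,-)=\sigma(u,-)*f_v$, and the formula follows by induction. ∎

**The associated graded algebra.** Filter $L$ by the number of letters from $V$. Reordering a word never increases this number, so $\eta$ identifies this filtration with the degree filtration of $K$. By (2) and (5), $x\star y$ equals $xy$ plus terms of lower degree, for homogeneous $x,y$. Hence $\operatorname{gr}L\cong K$ as graded Hopf algebras, which is [M, Corollary 3.11].

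**Comparison with the exponential criterion.** The second identity required in [GaM] is, in the notation of Step 4,

$$P(\mathrm{id}\otimes\mathrm{id}\otimes c)=P(c\otimes\mathrm{id}\otimes\mathrm{id}).$$

For $U_q(\mathfrak{sl}_2)$, take $H=k[g^{\pm1}]$ and $V=kf\oplus ke$. Both vectors have degree $g$, with $g\cdot e=q^2e$ and $g\cdot f=q^{-2}f$. The only nonzero value of $b$ on basis vectors is $b(e,f)$. On $e\otimes e\otimes f\otimes f$ the identity reads $q^{-4}b(e,f)^2=b(e,f)^2$, so it fails whenever $q^4\ne1$. Condition (Q) holds for every $q$, by Step 4.
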